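\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\flow}{\mathcal{F}}
\newcommand{\bflow}{\mathfrak{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}{Corollary}[proposition]

\title{Lens Rigidity for Piecewise Flat Manifolds and Polyhedral Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $M$ and $M'$ be compact manifolds of dimension $m\geq 2$ with the same boundary, each glued from finitely many Euclidean simplices. We prove that if the geodesics joining pairs of boundary points have the same sets of lengths in $M$ and $M'$, then $M$ and $M'$ are isometric. Nothing is assumed about the cone angles, the convexity of the boundary, the topology or the trapped geodesics. We also prove that polyhedral obstacles in $\reals^m$ are determined by their travelling times, and that a polyhedral billiard table is determined by the lengths of the trajectories between two arbitrarily small balls.
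\end{abstract}

\begin{quote}
{\bf MSC Classification (2020):} 37C83, 53C24, 53C22.
\end{quote}

\noindent
A billiard trajectory in a polyhedron becomes a straight line when the polyhedron is unfolded along it. The same is true of a geodesic in any manifold glued from Euclidean simplices. Such systems are locally trivial, and all of their complexity comes from the edges, at which neighbouring trajectories are torn apart. This paper concerns the lens rigidity problem for these systems: do the lengths and endpoints of the trajectories crossing an unknown region determine that region?

For smooth metrics the problem goes back to Michel \cite{Michel}. The answer is positive for simple surfaces \cite{PU} and, by a recent result of Stefanov \cite{Stefanov}, for all non-trapping surfaces with strictly convex boundary. In higher dimensions it is positive under a convex foliation condition \cite{SUV} and for a large class of analytic metrics \cite{Vargo}. Trapped geodesics can destroy uniqueness, although the flat cylinder and the flat M\"obius strip are lens rigid \cite{CH}. Further results with trapping assume a strictly convex boundary, no conjugate points and a hyperbolic trapped set \cite{Guillarmou,CGL,GGJ}. For obstacles in $\reals^m$, $m\geq 3$, Noakes and Stoyanov \cite{NS1} showed that the travelling times determine finite disjoint unions of smooth strictly convex bodies (see \cite{NS2} for the plane, and \cite{Stoyanov} for smooth non-degenerate obstacles with small trapped sets). An example of Livshits \cite[Chapter 5]{Melrose} shows that general smooth obstacles are not determined. In acoustics, convex polyhedral rooms are known to be determined by their first-order echoes \cite{DPWLV}.

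To our knowledge the problem has remained open for polyhedral metrics and obstacles, even in dimension two. The method of \cite{NS1} carries the agreement of two obstacles along a continuous path of rays which avoids the trapped set. In a polyhedron a ray jumps whenever it crosses an edge, and there is no hyperbolicity with which to control the trapped set. Here we solve the polyhedral problem in every dimension.

By a \emph{piecewise flat manifold} we mean a compact connected $m$-manifold $M$ ($m\geq 2$), possibly with boundary, which is triangulated by finitely many Euclidean simplices glued isometrically, and carries the resulting length metric. Its \emph{trajectories} are the unit speed curves which avoid the $(m-2)$-skeleton, are locally straight in the interior, and reflect elastically on $\partial M$. For $x,y\in\partial M$ the set $\sT_M(x,y)$ of \emph{travelling times} consists of the lengths of the trajectories from $x$ to $y$ which meet $\partial M$ only at their endpoints. The \emph{scattering map} sends the initial velocity of such a trajectory to its final velocity. We say that $M$ and $M'$ have \emph{the same boundary} if $\partial M$ and $\partial M'$ are identified by a homeomorphism preserving the lengths of curves. At almost every boundary point this identifies the tangent vectors of $M$ and $M'$ as well. We say that they have \emph{the same travelling times} if $\sT_M(x,y)=\sT_{M'}(x,y)$ for almost every $(x,y)$, and \emph{the same scattering map} if these maps agree almost everywhere.

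A \emph{polyhedral obstacle} is a compact set $K\subset\reals^m$ with connected complement whose boundary is a finite union of $(m-1)$-simplices. It may be disconnected, and may include two-sided mirrors. Given an open ball $S\supset K$, we define the travelling times and the scattering map of $K$ in the same way, using the billiard trajectories which reflect on $K$ and meet $\partial S$ exactly at their endpoints. A \emph{polyhedral room} is a bounded connected open set $Q\subset\reals^m$ whose boundary is a finite union of $(m-1)$-simplices. Our results are the following.

\begin{restatable}{theorem}{mainthm}\label{thm:lens}
Let $M$ and $M'$ be piecewise flat manifolds with the same non-empty boundary. If they have the same travelling times, or the same scattering map, then there is an isometry $M\to M'$ which is the identity on the boundary.
\end{restatable}

\begin{theorem}\label{thm:obstacle}
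Let $K$ and $L$ be polyhedral obstacles in a ball $S\subset\reals^m$, $m\geq 2$. If they have the same travelling times, or the same scattering map, then $K=L$.
\end{theorem}

\begin{theorem}\label{thm:balls}
Let $M$ and $M'$ be piecewise flat manifolds, with or without boundary. Let $U$ and $V$ be open Euclidean balls, each embedded isometrically in the interiors of both, away from the $(m-2)$-skeleta. Suppose that for almost every $(x,y)\in U\times V$ the set of lengths of all trajectories from $x$ to $y$ is the same in $M$ and $M'$. Then there is an isometry $M\to M'$ which is the identity on $U$ and on $V$. If the same hypothesis holds for two polyhedral rooms $Q,Q'$ and balls $U,V\subset Q\cap Q'$, then $Q=Q'$.
\end{theorem}

\noindent
Note that the lengths carry no labels, and that in Theorem \ref{thm:balls} neither the walls nor $V$ need be visible from $U$. Both of the objects being compared are assumed to be polyhedral. For scattering maps some such restriction is necessary, since the flat M\"obius strip is not scattering rigid among all surfaces \cite{CH}. We do not know whether a curved obstacle can have the travelling times of a polyhedral one.

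The proof continues the identity map of the known region along all paths. This produces a flat manifold $Z$ lying over both spaces, which a priori has infinitely many sheets and infinite cone angles. Equality of the data forces the geodesics of $Z$ through the known region to form a set of finite measure. We show that the edges are too small, in the sense of capacity, to separate such a set from its complement, and it follows that $Z$ has only one sheet.

The analytic part of this argument uses raising and lowering operators in the velocity variable. They were applied to invariant functions on flat cone surfaces by Forni and Moll \cite{FM}, under a Sobolev regularity assumption, and by OpenAI \cite{OpenAI} in the proof that billiards in irrational triangles are ergodic. We need a statement which holds in all dimensions and on manifolds such as $Z$, so we give a complete proof in Sections \ref{sec:prelim} and \ref{sec:smoothing}.

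\section{Preliminary Results}\label{sec:prelim}

A \emph{flat manifold} will be a connected Riemannian manifold $N$ without boundary which is locally isometric to $\reals^m$. It need not be complete or have finite volume. Let $\mu$ be the measure on the unit tangent bundle $T_1N$ given by volume on $N$ and the uniform probability on each fibre. The geodesic flow $\flow_t$ preserves $\mu$ where it is defined. If $\Gamma$ is the set of unit vectors transversal to a smooth hypersurface, then $(\sigma,t)\mapsto\flow_t\sigma$ is a local diffeomorphism on its domain in $\Gamma\times\reals$. Hence a subset of $\Gamma$ is null exactly when the union of the orbits through it is null. We use this without comment when speaking of almost every geodesic.

Given $\sigma=(x,v)\in T_1N$ and $\xi$ in the domain of $\exp_x$, let $\tau_\xi\sigma$ be the parallel translate of $\sigma$ along the geodesic $\exp_x(t\xi)$, $0\leq t\leq 1$. For $\lambda\geq 1$ define a norm on $T_xN$ by
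\[
|\xi|_{\sigma,\lambda}^2=\lambda^{-2}\langle\xi,v\rangle^2+\lambda^2\,|\xi-\langle\xi,v\rangle v|^2 .
\]
Its balls are ellipsoids which are long in the direction $v$ and thin in the others. (When $m=2$ this is the deformation of the Teichm\"uller flow, cf.\ \cite{KMS}.) Set
\[
\rho_\lambda(\sigma)=\sup\{r\leq 1:\exp_x\xi\textrm{ is defined whenever }|\xi|_{\sigma,\lambda}<r\}.
\]
This function is positive and lower semicontinuous, and $\rho=\rho_1$ depends only on $x$. If $\exp_x$ is defined on an open convex set $D\ni 0$ then it is a local isometry there. So for $\xi\in D$ the exponential map at $\exp_x\xi$ is defined on the parallel translate of $D-\xi$. Consequently
\begin{equation}\label{eq:lip}
|\rho_\lambda(\tau_\xi\sigma)-\rho_\lambda(\sigma)|\leq|\xi|_{\sigma,\lambda}.
\end{equation}
In particular $\rho$ is $1$-Lipschitz. Note also that $\rho\geq\rho_\lambda/\lambda$, and that $\rho\to 0$ along any geodesic which ceases to exist in finite time.

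A Borel set $E\subseteq T_1N$ will be called \emph{tame} if it is a union of maximal orbits of $\flow$ and there is a constant $C$ such that
\begin{equation}\label{eq:tame}
\mu(E\cap\{\rho<\eps\})\leq C\eps^2\qquad\textrm{for all }\eps>0 .
\end{equation}
Taking $\eps=2$ shows that tame sets have finite measure. We call $N$ tame if $T_1N$ is. The first lemma says that \eqref{eq:tame} survives the stretching, with a constant independent of $\lambda$.

\begin{lemma}\label{lem:tube}
Let $E$ be tame. Then almost every geodesic in $E$ is complete, and
\[
\mu(E\cap\{\rho_\lambda<r\})\leq 12Cr^2\qquad\textrm{for all }\lambda\geq 1,\ 0<r\leq 1 .
\]
\end{lemma}
\begin{proof}
Let $E(\ell,\eps)$ be the set of $\sigma\in E$ whose geodesic meets $\{\rho<\eps\}$ at some time in $[-\ell,\ell]$. If such a geodesic starts in $\{\rho\geq2\eps\}$, then it spends time at least $\eps$ in $\{\rho<2\eps\}$ during $[-\ell,\ell]$. Since $\flow$ preserves $E$ and $\mu$, Fubini's theorem gives
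\[
\mu(E(\ell,\eps))\leq\Big(1+\frac{2\ell}{\eps}\Big)\mu(E\cap\{\rho<2\eps\})\leq 4C\eps^2+8C\ell\eps .
\]
For $\sigma=(x,v)\in E\setminus E(\ell,\eps)$ the geodesic exists on $[-\ell,\ell]$. Letting $\eps\to0$ proves the first claim.

For such $\sigma$ and $|t|\leq\ell$, parallel transport and the exponential map at $\exp_x(tv)$ give a local isometry from the $\eps$-ball about $tv\in T_xN$ into $N$. Two of these maps agree on the intersection of their domains. Indeed, if non-empty, this intersection is convex and contains a point of the segment $[-\ell,\ell]v$, where the maps have the same value and differential. They therefore define a local isometry on the $\eps$-neighbourhood of the segment. This neighbourhood is convex, so $\exp_x$ is defined on it. With $\ell=r\lambda$ and $\eps=r/\lambda$ we obtain $\rho_\lambda(\sigma)\geq r$, while $\mu(E(\ell,\eps))\leq 12Cr^2$.
\end{proof}

We now fit the objects of the theorems into this setting. Take finitely many Euclidean $m$-simplices, glue some of their facets in pairs by isometries, and delete all faces of dimension at most $m-2$. If the result $P$ is connected we call it a \emph{table}. It is a Riemannian manifold whose boundary consists of the unglued open facets.

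The complement of the $(m-2)$-skeleton in a piecewise flat manifold $M$ is a table, and $M$ is its metric completion. This is because small conical neighbourhoods in $M$ remain connected when the skeleton is removed, so paths can be pushed off the skeleton at an arbitrarily small cost in length. A polyhedral room $Q$ also gives a table: triangulate $\overline Q$ with $\partial Q$ as a subcomplex, and glue along the facets not contained in $\partial Q$.

Let $\widehat P$ be the space of pairs $(x,o)$, where $x\in P$ and $o$ is an orientation of $T_xP$, with $(x,o)$ and $(x,-o)$ identified when $x\in\partial P$. Near $\partial P$ it is the ordinary double of $P$, so it is locally Euclidean and has no boundary. It has an isometric involution $\iota(x,o)=(x,-o)$ with quotient $P$. It is connected unless $P$ is orientable and $\partial P=\emptyset$, in which case it consists of two copies of $P$. Apart from those which run within $\partial P$, the geodesics of $\widehat P$ project to the billiard trajectories of $P$.

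\begin{lemma}\label{lem:tables}
Each component of $\widehat P$ is tame.
\end{lemma}
\begin{proof}
Let $h(x)$ be the second smallest barycentric coordinate of $x$ in a simplex containing it. The two values on a glued facet agree, so $h$ defines a positive function on $\widehat P$. It is Lipschitz with some constant $c$, and $\{h\geq s\}$ is compact for each $s>0$. Hence $\rho\geq\min\{1,h/c\}$. Within each simplex $\{h<s\}$ is the set where at least two barycentric coordinates are less than $s$, and this has volume $O(s^2)$.
\end{proof}

In particular, the billiard trajectories of a room which hit the $(m-2)$-skeleton of a chosen triangulation form a null set. So do their pairs of endpoints, which depend smoothly on the initial data. Discarding them does not affect the hypotheses of the theorems.

The last preliminary result is an energy inequality. For a function $w(x,v)$ on $T_1N$, let $\nabla w$ be its weak gradient with respect to $x$ in Euclidean charts. Let $Xw=\langle v,\nabla w\rangle$, and let $\overline w(x)$ be the mean of $w$ over the fibre at $x$. We write $\norm{\cdot}$ for $L^2$ norms. In $\reals^m$ the inequality is a form of the velocity averaging lemma \cite{GLPS}. The Fourier transform is not available on $N$, so we compare successive modes in $v$, as in \cite{GK,PSU,FM,OpenAI}. Hermite polynomials make the computation short.

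\begin{proposition}\label{prop:energy}
Let $N$ be a flat manifold. Suppose that $w,\nabla w\in L^2(\mu)$ and that $w$ vanishes on $\{\rho<\eps\}$ for some $\eps>0$. Then
\[
\norm{\nabla\overline w}^2\leq 2\sqrt{m(m+1)}\,\norm{Xw}\norm{\nabla w}.
\]
\end{proposition}
\begin{proof}
Suppose first that $w$ has compact support. Extend $w$ to $TN$ so that it is homogeneous of degree $0$ in $v$, and give the fibres the standard Gaussian measure. This leaves $\norm{\nabla w}$ unchanged and multiplies $\norm{Xw}$ by $\sqrt m$. We use the Gaussian norms up to \eqref{eq:gauss}.

Write $w=\sum_{k\geq0}w_k$, where $w_k(x,\cdot)$ lies in the span of the Hermite polynomials of degree $k$. Then $w_0=\overline w$, and the numbers $n_k=\norm{\nabla w_k}$ satisfy $\sum n_k^2=\norm{\nabla w}^2$. In a Euclidean chart let $\partial_i=\partial/\partial x_i$, $a_i=\partial/\partial v_i$ and $a_i^*=v_i-a_i$. The operators $a_i$ and $a_i^*$ are adjoint, they respectively lower and raise the degree by one, and $a_ja_i^*=a_i^*a_j+\delta_{ij}$. Moreover $\sum_i a_i^*a_i=k$ in degree $k$. The operators $X_+=\sum a_i^*\partial_i$ and $X_-=\sum a_i\partial_i$ do not depend on the chart, and
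\begin{equation}\label{eq:modes}
(Xw)_{k+1}=X_+w_k+X_-w_{k+2}.
\end{equation}
Put $\alpha_k=\norm{X_+w_k}$ and $\beta_k=\norm{X_-w_k}$. In each fibre the commutation relation gives
\[
|X_+w_k|^2-|\nabla w_k|^2-|X_-w_k|^2=\sum_{i,j}\big(\langle a_j\partial_iw_k,a_i\partial_jw_k\rangle-\langle a_i\partial_iw_k,a_j\partial_jw_k\rangle\big).
\]
For smooth $w_k$ the right side is the divergence of the globally defined vector field with components $\sum_j(\langle a_jw_k,a_i\partial_jw_k\rangle-\langle a_iw_k,a_j\partial_jw_k\rangle)$. Since $w_k$ is a compactly supported $H^1$ section of a bundle of finite rank, approximation and integration give
\[
\alpha_k^2=n_k^2+\beta_k^2 .
\]
If $q$ has degree $k-1$ then $\sum_i|a_i^*q|^2=(k+m-1)|q|^2$. Taking adjoints gives $\beta_k^2\leq(k+m-1)n_k^2$, and therefore
\[
\alpha_k^2\leq(k+m)n_k^2,\qquad \beta_k^2\leq\frac{k+m-1}{k+m}\,\alpha_k^2 .
\]
Let $c_k=(k+m+1)^{-1/2}$. Since $(k+m+1)(k+m+3)\leq(k+m+2)^2$, we have $c_k\beta_{k+2}^2\leq c_{k+2}\alpha_{k+2}^2$. Together with \eqref{eq:modes} this yields
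\[
c_k\alpha_k^2-c_{k+2}\alpha_{k+2}^2\leq c_k(\alpha_k-\beta_{k+2})(\alpha_k+\beta_{k+2})\leq\norm{(Xw)_{k+1}}(n_k+n_{k+2}).
\]
Now sum over even $k$. As $c_k\alpha_k^2\leq\sqrt{k+m}\,n_k^2$ and $\sum n_k^2<\infty$, the term $c_k\alpha_k^2$ tends to zero along a sequence of even integers. Hence
\begin{equation}\label{eq:gauss}
c_0\alpha_0^2\leq 2\norm{Xw}\norm{\nabla w}.
\end{equation}
Since $\alpha_0=\norm{\nabla\overline w}$, returning to the norms of $L^2(\mu)$ gives the claim.

For general $w$, consider the length metric $\rho^{-1}ds$ on $N$, for which $\log\rho$ is $1$-Lipschitz. A Cauchy sequence for this metric stays in some set $\{\rho\geq\delta\}$ with $\delta>0$, and is also Cauchy for $ds$. It therefore eventually lies in a compact set $\exp_x\{|\xi|\leq\delta/2\}$. So the metric is complete, and its closed balls are compact by the Hopf--Rinow theorem. Let $d$ be the distance from a fixed point in this metric, and put $\psi_R=\min\{1,\max\{0,2-d/R\}\}$. Then $\psi_R$ has compact support, and $|\nabla\psi_R|\leq 1/(R\eps)$ where $\rho\geq\eps$. Apply the inequality to $\psi_Rw$ and let $R\to\infty$.
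\end{proof}

\section{Smoothing Invariant Sets}\label{sec:smoothing}

The indicator function $u$ of a tame set satisfies $Xu=0$, so Proposition \ref{prop:energy} would show that $\overline u$ is constant if $\nabla u$ were in $L^2$. Our aim in this section is to reach that conclusion without any regularity. We average $u$ over long thin ellipsoids. This changes it very little, since $u$ is invariant in the long direction and the other directions are short. Where the ellipsoids do not fit into $N$ we must cut off. By Lemma \ref{lem:tube} the set to be removed behaves like a point in the plane for every $\lambda$, so a logarithmic cut-off has small energy.

\begin{lemma}\label{lem:smoothing}
Let $u$ be the indicator function of a tame set $E\subseteq T_1N$, and let $\eta>0$. Then there is a function $w$ satisfying the hypotheses of Proposition \ref{prop:energy} such that
\[
\norm{w-u}<\eta\qquad\textrm{and}\qquad\norm{Xw}\norm{\nabla w}<\eta .
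\]
\end{lemma}
\begin{proof}
We measure gradients in the norm dual to $|\cdot|_{\sigma,\lambda}$, writing
\[
|\nabla_\lambda w|^2=\lambda^2|Xw|^2+\lambda^{-2}|\nabla w-(Xw)v|^2 .
\]
Both $\lambda|Xw|$ and $\lambda^{-1}|\nabla w|$ are at most $|\nabla_\lambda w|$. Hence $\norm{Xw}\norm{\nabla w}\leq\norm{\nabla_\lambda w}^2$.

Fix an integer $J\geq1$ and put $\delta=2^{-J}$. Choose a smooth function $\kappa\geq0$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes on $[\delta^2/4,\infty)$. On the open set $O_\lambda=\{\rho_\lambda>\delta^2/2\}$ define
\[
u_\lambda(\sigma)=\frac{\int u(\tau_\xi\sigma)\,\kappa(|\xi|_{\sigma,\lambda})\,d\xi}{\int\kappa(|\xi|_{\sigma,\lambda})\,d\xi}.
\]
For fixed $\sigma$, the function $\xi\mapsto u_\lambda(\tau_\xi\sigma)$ is, near $0$, the convolution of $\xi\mapsto u(\tau_\xi\sigma)$ with a smooth kernel. This kernel has integral $1$ and its gradient has integral $0$, so we may subtract the constant $u(\sigma)$ before estimating. This gives
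\begin{equation}\label{eq:osc}
|u_\lambda(\sigma)-u(\sigma)|^2+|\nabla_\lambda u_\lambda(\sigma)|^2\leq \frac{C_\delta}{\operatorname{vol}D_\sigma}\int_{D_\sigma}|u(\tau_\xi\sigma)-u(\sigma)|^2\,d\xi ,
\end{equation}
where $D_\sigma=\{|\xi|_{\sigma,\lambda}<\delta^2/4\}$. A linear change of variables shows that $C_\delta$ is independent of $\lambda$ and $\sigma$.

We claim that the integral of \eqref{eq:osc} over $O_\lambda$ tends to $0$ as $\lambda\to\infty$. Write $\xi\in D_\sigma$ as $tv+he$, where $e\perp v$ is a unit vector and $0\leq h\leq1/\lambda$. The segment from $he$ to $\xi$ lies in $D_\sigma$, so $\tau_\xi\sigma=\flow_t\tau_{he}\sigma$. Thus $u(\tau_\xi\sigma)=u(\tau_{he}\sigma)$. Since $D_\sigma$ is invariant under the orthogonal group of $v^\perp$, the integral is at most $C_\delta\sup_{h\leq1/\lambda}\omega(h)$, where
\[
\omega(h)=\iint|u(\tau_{he}\sigma)-u(\sigma)|^2\,de\,d\mu(\sigma).
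\]
Here $de$ is the uniform probability on the unit sphere of $v^\perp$, and we integrate over the pairs for which $\tau_{he}\sigma$ is defined. Parallel transport of the pair $(v,e)$ through a distance $h$ in the direction $e$ is injective and preserves $de\,d\mu$. So replacing $u$ by another function $\phi$ changes $\omega(h)^{1/2}$ by at most $2\norm{u-\phi}$. If $\phi$ is continuous with compact support, the corresponding quantity tends to $0$ with $h$. Such functions are dense in $L^2$, so $\omega(h)\to0$ and the claim follows.

Now let $\chi(r)$ equal $0$ for $r\leq\delta^2$, equal $1$ for $r\geq\delta$, and equal $\log(r/\delta^2)/\log(1/\delta)$ in between. Set $w=\chi(\rho_\lambda)u_\lambda$ on $O_\lambda$ and $w=0$ elsewhere. Then $w$ vanishes on $\{\rho<\delta^2/\lambda\}$. By \eqref{eq:lip}, in each chart $w$ is locally Lipschitz in $x$ for fixed $v$. Its gradient vanishes off $O_\lambda$, and almost everywhere on $O_\lambda$ we have
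\[
|\nabla_\lambda w|\leq|\nabla_\lambda u_\lambda|+\frac{u+|u_\lambda-u|}{\rho_\lambda\,J\log2}\,\mathbf 1_{\{\delta^2\leq\rho_\lambda\leq\delta\}} .
\]
Lemma \ref{lem:tube} gives
\[
\int_{E\cap\{\delta^2\leq\rho_\lambda\leq\delta\}}\rho_\lambda^{-2}\,d\mu\leq\sum_{j=J}^{2J}4^j\,\mu(E\cap\{\rho_\lambda<2^{1-j}\})\leq48C(J+1),
\]
and also $\norm{(1-\chi(\rho_\lambda))u}^2\leq12C\delta^2$. Combining these bounds with the claim, we find that
\[
\limsup_{\lambda\to\infty}\norm{\nabla_\lambda w}^2\leq\frac{48C(J+1)}{(J\log2)^2},\qquad\limsup_{\lambda\to\infty}\norm{w-u}^2\leq12C\,4^{-J}.
\]
It remains to choose first $J$ and then $\lambda$ sufficiently large.
\end{proof}

\begin{proposition}\label{prop:constant}
If $u$ is the indicator function of a tame set in $T_1N$, then $\overline u$ is almost everywhere constant.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:smoothing} and Proposition \ref{prop:energy} there is a sequence of functions $w$ along which $\overline w\to\overline u$ and $\nabla\overline w\to0$ in $L^2(N)$. So $\nabla\overline u=0$ as a distribution, and $N$ is connected.
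\end{proof}

For the double of a rational polygon this proposition also follows from \cite{KMS}, and for the double of an irrational triangle from \cite{OpenAI}. We shall use it in the following form. By a \emph{disc} in $N$ we mean the equatorial $(m-1)$-disc of an isometrically embedded open Euclidean ball.

\begin{corollary}\label{cor:full}
Let $H$ be a disc in a flat manifold $N$. A tame set which contains all unit vectors transversal to $H$ has full measure in $T_1N$. If $N$ is tame, then almost every geodesic crosses $H$ at arbitrarily large positive and negative times.
\end{corollary}
\begin{proof}
As $x$ approaches the centre of $H$, the proportion of the lines through $x$ which cross $H$ tends to $1$. So the constant in Proposition \ref{prop:constant} is $1$. For the second statement, apply the first to the union of the orbits crossing $H$ and use the Poincar\'e recurrence theorem.
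\end{proof}

\section{Continuing Local Isometries}

Let $N$ and $N'$ be flat manifolds with geodesic flows $\flow$ and $\flow'$, and let $U$ be an open Euclidean ball embedded isometrically in both. Let $H$ be its equatorial disc, and $\Gamma$ the set of unit vectors transversal to $H$. We say that $N$ and $N'$ have \emph{the same returns to $H$} if the following holds for all $\sigma\in\Gamma$ outside an exceptional null set, and all $t>0$: whenever one of $\flow_t\sigma$ and $\flow'_t\sigma$ is defined and lies in $\Gamma$, so does the other, and they are equal.

We want to extend the identity map of $U$. It can be continued along geodesics, but different geodesics to the same point might give different results, so we first collect all the continuations in one manifold. Let $\mathcal G$ be the space of germs of local isometries from $N$ to $N'$, with the usual sheaf topology. The maps $p:\mathcal G\to N$ and $p':\mathcal G\to N'$ sending a germ to its source and target are local homeomorphisms, and they induce the same flat metric on $\mathcal G$. The space $\mathcal G$ is Hausdorff, since a local isometry on a connected open set is determined by any one of its germs.

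The germs of the identity of $U$ form a ball $\widetilde U\subseteq\mathcal G$. Let $Z$ be the component of $\mathcal G$ containing $\widetilde U$. Being a connected Riemannian manifold, $Z$ is second countable, and it is a flat manifold in our sense. Let $\widetilde\Gamma\subseteq T_1\widetilde U$ be the copy of $\Gamma$, and let $E\subseteq T_1Z$ be the union of the orbits through $\widetilde\Gamma$. Note that $E$ is open.

\begin{lemma}\label{lem:lift}
The geodesic of a vector $\zeta\in T_1Z$ exists exactly as long as the geodesics of $dp\,\zeta$ and $dp'\zeta$ both exist. In particular, the functions $\rho$ of the three manifolds satisfy $\rho^Z=\min\{\rho^N\circ p,\ \rho^{N'}\circ p'\}$.
\end{lemma}
\begin{proof}
A geodesic of $Z$ projects to geodesics of $N$ and $N'$. Conversely, let $g$ be the germ at which $\zeta$ is based, and let $\Pi_t$ and $\Pi'_t$ denote parallel transport along the two projected geodesics. By flatness $\Pi'_t\circ dg\circ\Pi_t^{-1}$ is the differential of a unique germ $g_t\in\mathcal G$. In Euclidean charts $g_t$ is given by an isometry of $\reals^m$ which is locally constant in $t$. So $t\mapsto g_t$ is continuous, and it is the geodesic of $\zeta$.
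\end{proof}

The next lemma is the only place in this section where the data are used. However many sheets $Z$ may have, the set $E$ lies over each vector of $T_1N$ or $T_1N'$ at most once.

\begin{lemma}\label{lem:injective}
If $N$ and $N'$ have the same returns to $H$, then $dp$ and $dp'$ are injective on $E$.
\end{lemma}
\begin{proof}
By symmetry it is enough to consider $dp$. We first claim that if $\zeta\in\widetilde\Gamma$, $t>0$, and $\flow_t\zeta$ is defined with $dp\,\flow_t\zeta\in\Gamma$, then $\flow_t\zeta\in\widetilde\Gamma$. Let $g$ be a local isometry representing the germ at which $\flow_t\zeta$ is based. Every $\sigma\in\Gamma$ near $dp\,\zeta$ returns to $\Gamma$ in $N$ at a time $t(\sigma)$ near $t$, and the vectors $\flow_{t(\sigma)}\sigma$ fill a neighbourhood of $dp\,\flow_t\zeta$ in $\Gamma$. Lifting to $Z$ shows that
\[
\flow'_{t(\sigma)}\sigma=dg(\flow_{t(\sigma)}\sigma).
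\]
For almost every $\sigma$ the left side equals $\flow_{t(\sigma)}\sigma$. By continuity $dg$ fixes the whole neighbourhood. So $g$ fixes a point and an open set of directions at that point. It is therefore the identity, which proves the claim.

Now suppose that $\zeta_1\neq\zeta_2$ belong to $E$ and $dp\,\zeta_1=dp\,\zeta_2$. Choose $t_i$ with $\flow_{t_i}\zeta_i\in\widetilde\Gamma$. Since $dp$ is injective on $\widetilde\Gamma$ we cannot have $t_1=t_2$, so assume $t_1<t_2$. By transversality all of this persists, with nearby times, when $\zeta_1$ and $\zeta_2$ are perturbed so that their projections remain equal. Hence we may assume that $\sigma=dp\,\flow_{t_1}\zeta_1$ is not exceptional. We have
\[
\flow_{t_2-t_1}\sigma=dp\,\flow_{t_2}\zeta_2\in\Gamma,
\]
so $\flow'_{t_2-t_1}\sigma$ is defined. By Lemma \ref{lem:lift}, $\flow_{t_2}\zeta_1$ is defined, and by the claim it lies in $\widetilde\Gamma$. It has the same projection as $\flow_{t_2}\zeta_2\in\widetilde\Gamma$, so these two vectors are equal. This gives $\zeta_1=\zeta_2$, a contradiction.
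\end{proof}

We can now apply Section \ref{sec:smoothing} to $Z$. We do not yet know that $Z$ is tame, or even that it has finite volume. This is the reason for imposing \eqref{eq:tame} on the invariant set rather than on the manifold.

\begin{proposition}\label{prop:isometry}
Suppose that $N$ and $N'$ are tame and have the same returns to $H$. Then $p$ and $p'$ are injective on $Z$, and $p(Z)$ and $p'(Z)$ contain almost every geodesic of $N$ and $N'$ respectively. The map $f=p'\circ p^{-1}:p(Z)\to p'(Z)$ satisfies
\[
d_{N'}(f(x),f(y))=d_N(x,y).
\]
\end{proposition}
\begin{proof}
The maps $dp$ and $dp'$ preserve $\mu$ locally, and are injective on $E$. So Lemma \ref{lem:lift} gives
\[
\mu(E\cap\{\rho^Z<\eps\})\leq\mu\{\rho^N<\eps\}+\mu\{\rho^{N'}<\eps\}.
\]
Thus $E$ is tame, and by Corollary \ref{cor:full} it has full measure in $T_1Z$. If two distinct points of $Z$ had the same image under $p$, they would have disjoint neighbourhoods mapped isometrically onto one open subset of $N$. Almost every unit vector over that subset would have two lifts in $E$, contrary to Lemma \ref{lem:injective}. So $p$ is injective, and likewise $p'$.

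By Lemma \ref{lem:tube} and Corollary \ref{cor:full}, almost every geodesic of $N$ passes through a vector of $\Gamma$ whose geodesics in $N$ and $N'$ are both complete. By Lemma \ref{lem:lift} such a geodesic lies entirely in $p(Z)$. The same holds for $N'$.

Finally let $x,y\in p(Z)$, and join them by a broken geodesic in $N$ with short edges and length close to $d_N(x,y)$. By Fubini's theorem, after almost any small perturbation of the vertices (including the endpoints) every edge lies in $p(Z)$. The new endpoints are joined to $x$ and $y$ by short segments in the open set $p(Z)$. Since $f$ preserves the lengths of curves, $d_{N'}(f(x),f(y))\leq d_N(x,y)$. The opposite inequality follows by symmetry.
\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

It remains to pass from flat manifolds to tables, and from travelling times to returns. Write $\bflow_t$ for the billiard flow of a table, taking the reflected velocity at a time of reflection. Fix Euclidean charts at the two ends of a trajectory. Unfolding along it gives an isometry $A$ of $\reals^m$ such that each nearby trajectory with initial vector $(x,v)$ and length $t$ ends at $y=A(x+tv)$, with velocity $dA\,v$. (If the trajectory ends at a reflection, we include this reflection in $A$ when the reflected velocity is wanted.) We call $A$ the \emph{unfolding map}. Note that
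\begin{equation}\label{eq:length}
t=|Ax-y| .
\end{equation}
Note also that $A$ is determined by its action on any open set of oriented lines. Indeed, an isometry fixing each line of such a set fixes an open set of directions, so it is a translation. The translation is parallel to all of these directions, so it is zero.

Suppose that two tables $P$ and $P'$ share either an interior ball with equatorial disc $H$, or a half-ball whose flat face $H$ lies in the boundary. Let $\Gamma_0$ be the set of unit vectors transversal to $H$, taking only the inward ones in the second case. We define what it means for $P$ and $P'$ to have the same returns to $H$ as before, using $\Gamma_0$ and the billiard flows.

\begin{theorem}\label{thm:tables}
Suppose that the tables $P$ and $P'$ have the same returns to $H$. Then there are connected open sets $\Omega\subseteq P$ and $\Omega'\subseteq P'$, each containing almost every trajectory, and an isometry $f:\Omega\to\Omega'$ of Riemannian manifolds with boundary such that:
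\begin{enumerate}
\item $f$ is the identity on the shared ball or half-ball.
\item $d_{P'}(f(x),f(y))=d_P(x,y)$ for all $x,y\in\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma\in\Gamma_0$ be a non-exceptional vector which returns at time $t$, and let $A$ and $A'$ be the unfolding maps of its two trajectories in the common chart. Each nearby vector of $\Gamma_0$ has exactly one return at a time near $t$ in each table, and for almost all of them the two returns coincide. So $A$ and $A'$ agree on an open set of oriented lines, and $A=A'$.

Orient the shared ball or half-ball. This determines a ball $U$ embedded in both $\widehat P$ and $\widehat P'$: the lift with this orientation in the first case, and the whole preimage in the second. We identify its equatorial disc with $H$. Let $N$ and $N'$ be the components containing $U$. A vector of $\Gamma_0$ has two lifts, one for each orientation, and along a lifted trajectory the orientation is carried by the unfolding map. Since $A=A'$, lifts of $\sigma$ with the same orientation return with the same orientation. So $N$ and $N'$ have the same returns to $H$. They are tame by Lemma \ref{lem:tables}, and Proposition \ref{prop:isometry} gives a map $f$. If $\widehat P$ and $\widehat P'$ are both disconnected then $N=P$ and $N'=P'$, and we are done.

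Otherwise suppose, say, that $\widehat P$ is connected. We claim that $Z$ contains $\iota'\circ g\circ\iota$ for some $g\in\widetilde U$. For a half-ball this is clear. For a ball, Corollary \ref{cor:full} shows that almost every geodesic leaving $H$ later crosses $\iota H$. The corresponding geodesic of $\widehat P'$ then crosses $\iota'H$, so $\widehat P'$ is connected too. In the common chart the germ continued along this geodesic is $A'A^{-1}$, which is the identity. This proves the claim.

The homeomorphism $g\mapsto\iota'\circ g\circ\iota$ of $\mathcal G$ therefore preserves the component $Z$, which means that $f\circ\iota=\iota'\circ f$. So $f$ descends to the quotients. The distance in $P$ between the images of $x$ and $y$ is $\min\{d_N(x,y),d_N(x,\iota y)\}$, and similarly in $P'$, so the quotient map preserves distances.
\end{proof}

The directions of trajectories are recovered by differentiating their lengths, as in the smooth case (see e.g.\ \cite{NS3}). In the setting of Theorem \ref{thm:obstacle} let $\Sigma=\partial S$, and fix an open cube $W\supset\overline S$, so that $W\setminus K$ and $W\setminus L$ are polyhedral rooms. In the setting of Theorem \ref{thm:lens} let $\Sigma$ be the set of boundary points which lie in an open facet for both $M$ and $M'$. This is an open set of full measure, near each point of which the identification of the boundaries extends to an isometry of half-balls. In both settings, Corollary \ref{cor:full} shows that almost every inward unit vector on $\Sigma$ generates a trajectory which exits through $\Sigma$.

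\begin{lemma}\label{lem:data}
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{thm:lens} or Theorem \ref{thm:obstacle}, almost every inward unit vector on $\Sigma$ has the same exit time and the same exit vector in the two systems.
\item[(b)] Under the hypotheses of Theorem \ref{thm:balls}, let $\sigma\in T_1U$ generate complete trajectories in both tables. If $t\neq0$ and $\bflow_t\sigma\in T_1V$, then $\bflow'_t\sigma=\bflow_t\sigma$. The same holds with the two balls, or the two tables, exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the travelling times agree. Trajectories exit transversally, so the map from an initial vector to the pair of endpoints $(x,y)\in\Sigma\times\Sigma$ is smooth. It is a local diffeomorphism, with local inverse $v=(A^{-1}y-x)/|A^{-1}y-x|$. Hence the travelling times of the first system are the values of countably many smooth functions $\ell_i$ of the form \eqref{eq:length}, defined on open subsets of $\Sigma\times\Sigma$. The tangential components of the initial and exit vectors are $-\nabla_x\ell_i$ and $\nabla_y\ell_i$, and they determine these vectors. Define $\ell'_j$ likewise for the second system.

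At almost every point of the domain of $\ell_i$ we have $\ell_i=\ell'_j$ for some $j$. Two smooth functions have the same gradient at almost every point of the set where they agree. So, outside a null set, the two corresponding trajectories have the same length, initial vector and exit vector.

Suppose instead that the scattering maps agree. By continuity they agree on the open set where both are defined. The two unfolding maps at a vector of this set agree on an open set of oriented lines, so they are equal. By \eqref{eq:length} the exit times are equal as well.

(b) Consider the open set of pairs $(\sigma,t)\in T_1U\times(0,\infty)$ with $\bflow_t\sigma\in T_1V$. The map to the endpoints in $U\times V$ is again a local diffeomorphism, and the same argument shows that $\bflow'_t\sigma=\bflow_t\sigma$ for almost every such pair. By continuity this holds whenever $\bflow'_t\sigma$ is defined. The remaining cases follow by symmetry and by reversing trajectories.
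\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $P$ and $P'$ be the associated tables. In the case of rooms, shrink $U$ and $V$ so that they avoid the skeleta. Let $H$ be an equatorial disc of $U$. By Lemma \ref{lem:tube} and Corollary \ref{cor:full}, almost every $\sigma\in\Gamma_0$ generates complete trajectories in both tables, and these visit $V$ at arbitrarily large times. Suppose that $\bflow_t\sigma\in\Gamma_0$ for such a $\sigma$ and some $t>0$. Choose $s>t$ with $\bflow_s\sigma\in T_1V$. Lemma \ref{lem:data}(b) gives $\bflow'_s\sigma=\bflow_s\sigma$. Applying it again to this vector, with time $t-s$, gives $\bflow'_t\sigma=\bflow_t\sigma$. By symmetry $P$ and $P'$ have the same returns to $H$. Let $f:\Omega\to\Omega'$ be the map of Theorem \ref{thm:tables}.

For manifolds, $f$ is a distance preserving bijection between dense subsets, so it extends to an isometry $M\to M'$ which is the identity on $U$. Almost every vector of $T_1V$ lies on a trajectory in $\Omega$ issued from a vector of $T_1U$ to which Lemma \ref{lem:data}(b) applies. Since $f$ maps this trajectory to the trajectory of the same vector in $P'$, it fixes a dense subset of $V$. So the isometry is the identity on $V$.

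For rooms, let $j:P\to\reals^m$ and $j':P'\to\reals^m$ be the natural local isometries. The maps $j$ and $j'\circ f$ agree on $U$, and hence on the connected set $\Omega$. Since $\Omega$ contains almost every trajectory, $j(\Omega)$ is dense in $\overline Q$ and $j(\Omega\cap\partial P)$ is dense in $\partial Q$. The same holds for $Q'$, and $f$ preserves boundary points. Therefore $\overline Q=\overline{Q'}$ and $\partial Q=\partial Q'$, so that $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
Let $H$ be the equatorial disc of a ball in $W\setminus\overline S$ which avoids the skeleta of the rooms $W\setminus K$ and $W\setminus L$. Outside $S$ the two billiard flows coincide. Almost every trajectory issued from $H$ enters $S$ only through vectors for which the conclusion of Lemma \ref{lem:data}(a) holds. By induction on the number of passages through $S$, the two rooms have the same returns to $H$. Theorem \ref{thm:tables} and the last paragraph of the preceding proof give $W\setminus K=W\setminus L$.
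\end{proof}

Finally, let $M$ and $M'$ satisfy the hypotheses of Theorem \ref{thm:lens}, and let $H\subset\Sigma$ be the flat face of a shared half-ball. Almost every trajectory issued from $H$ reflects only at points of $\Sigma$, with reflected vectors for which the conclusion of Lemma \ref{lem:data}(a) holds. By induction it has the same reflection times, points and directions in $M$ and $M'$. In particular the two tables have the same returns to $H$, and the map $f$ of Theorem \ref{thm:tables} extends to an isometry $M\to M'$. This isometry takes almost every trajectory issued from $H$ to its counterpart in $M'$, so it fixes their reflection points. By Corollary \ref{cor:full} these points are dense in $\partial M$. This establishes our main result.

\mainthm*

\end{document}
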